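\documentclass[12pt]{article}
\title{Random Reduced Words in the\\ Affine Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\aff}{\widetilde{\mathcal S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ntoinf}{\qquad\text{as}\quad n\to\infty}

\begin{document}
\maketitle

\begin{abstract}
The number of reduced words of length $\ell$ in the affine symmetric group on
$n$ letters has order $\gamma_n^\ell$. Lam observed that a uniformly chosen
long reduced word has a limiting direction, but left it undetermined. We find
the growth rate and the direction. As $n\to\infty$, the ratio $\gamma_n/n$
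tends to $\frac1\pi\int_0^\infty I_0(s)^{-2}\,ds=0.4353\ldots$, where $I_0$ is
the modified Bessel function. The coordinates of the direction, which are the
speeds of $n$ particles on a cycle, are governed by the logarithmic derivative
of the density with Fourier transform $1/I_0(2t)$. This also gives an explicit
limit shape for random $n$-cores. The proofs pass through a nilpotent
tridiagonal matrix.
\renewcommand{\thefootnote}{}
\footnote{\hspace{-2em}{\bf Key words:} reduced word, affine permutation,
geodesic growth, core partition, $Q$-system, Toda lattice.}
\footnote{\hspace{-2em}{\bf 2020 Mathematics Subject Classifications:}
60C05; 05A16; 05E05; 20F55}
\end{abstract}

\section{Introduction}

Fix $n\ge3$. For $i\in\Z/n\Z$ let $s_i$ be the permutation of $\Z$ that
exchanges $j$ and $j+1$ for every $j\equiv i$. These permutations generate the
{\bf affine symmetric group} $\aff_n$. A word $(i_1,\dots,i_\ell)$ is
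{\bf reduced} if $s_{i_1}\cdots s_{i_\ell}$ is not a product of fewer
generators. Write $\Omega_{n,\ell}$ for the set of reduced words of length
$\ell$. They are the geodesics issuing from the identity in the Cayley graph,
and
\[
\gamma_n:=\lim_{\ell\to\infty}\big(\#\Omega_{n,\ell}\big)^{1/\ell}
\]
is the {\bf geodesic growth rate}. Thus $\gamma_n/n$ is the exponential rate
of the probability that a word with independent uniform letters is reduced. We
begin with its limit. Let $I_0(s):=\sum_{k\ge0}(s/2)^{2k}/(k!)^2$.

\begin{thm}[Growth rate]\label{T:growth}
We have
\[
\frac{\gamma_n}{n}\to\kappa:=\frac1\pi\int_0^\infty\frac{ds}{I_0(s)^2}
=0.4353\ldots\ntoinf.
\]
\end{thm}

A word describes a periodic motion of particles. The {\bf location} of
particle $a\in\Z$ at time $t$ is
$X_a(t):=(s_{i_1}\cdots s_{i_t})^{-1}(a)$, and its {\bf displacement} is
$X_a(\ell)-a$. Let $D_1\ge\dots\ge D_n$ be the displacements of particles
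$1,\dots,n$, arranged in decreasing order. Up to the action of the finite
symmetric group and a bounded error, this vector locates the alcove at which
the word ends.

Define
\[
f(p):=\frac1{2\pi}\int_{-\infty}^\infty\frac{\cos(tp)}{I_0(2t)}\,dt,
\qquad F(p):=\int_{-\infty}^p f.
\]
The function $f$ is a smooth, even, positive probability density (see Section
\ref{S:limit}). The {\bf speed profile} $V:(0,1)\to\R$ is given by
\[
V(x):=-\frac{f'(p)}{\kappa f(p)}\qquad\text{where}\quad F(p)=1-x.
\]

\begin{thm}[Speeds]\label{T:speeds}
Choose a word uniformly from $\Omega_{n,\ell}$.
\begin{enumerate}
\item[(i)] There are constants $v_1^n>\dots>v_n^n$ such that
$D_a/\ell\to v_a^n$ in probability as $\ell\to\infty$.
\item[(ii)] These constants satisfy
\[
n\,v^n_{\lceil xn\rceil}\to V(x)\ntoinf,
\]
both for each $x\in(0,1)$ and in $L^1(0,1)$.
\end{enumerate}
\end{thm}

The speeds determine the shape of a random core. An {\bf $n$-core} is a Young
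diagram with no removable ribbon of size $n$. A {\bf growth sequence} starts
from the empty diagram. At each step it picks a residue modulo $n$ that is the
content of some addable cell, and adds all addable cells with that residue.
Every diagram so obtained is an $n$-core. As usual we encode a diagram by its
rotated boundary, a function $\omega:\R\to\R$ with slope $\pm1$ between
consecutive integers and with $\omega(y)=|y|$ for large $|y|$.

\begin{cor}[Cores]\label{C:cores}
Let $\omega_\ell$ be the boundary of the last diagram in a uniformly chosen
growth sequence of length $\ell$. As $\ell\to\infty$,
\[
\frac n\ell\,\omega_\ell\Big(\frac{\ell y}{n}\Big)\to
\frac1n\sum_{a=1}^n\big|y-nv_a^n\big|
\]
uniformly in $y$, in probability. As $n\to\infty$ the right side converges
uniformly to $\int_0^1|y-V(x)|\,dx$. The curved part of the graph of this
function is
\[
p\mapsto\bigg(-\frac{f'(p)}{\kappa f(p)},\;
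\frac{2f(p)}{\kappa}+\big(1-2F(p)\big)\frac{f'(p)}{\kappa f(p)}\bigg),
\qquad p\in\R.
\]
\end{cor}

Our starting point is an exact description for each $n$. Let
$T_n:=\{(c,r)\in\Z^2:c,r\ge0,\ c+r\le n\}$. A site of $T_n$ is {\bf interior}
if all three inequalities are strict, and is a {\bf boundary} site otherwise.
A {\bf positive solution} is a function $\tau:T_n\to(0,\infty)$ that satisfies
the {\bf $Q$-system}
\begin{equation}\label{eq:Q}
\tau_{c,r}^2=\tau_{c-1,r}\,\tau_{c+1,r}+\tau_{c,r-1}\,\tau_{c,r+1}
\end{equation}
at every interior site. It defines a nearest-neighbour random walk, as follows.
Put $\alpha_{c,r}:=\tau_{c-1,r}\tau_{c+1,r}/\tau_{c,r}^2\in(0,1)$. From an
interior site the walk takes each horizontal step with probability
$\alpha_{c,r}/2$, and each vertical step with probability $(1-\alpha_{c,r})/2$.

\begin{thm}[Exact description]\label{T:exact}
There is exactly one positive solution $\tau$ that equals $1$ at all boundary
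sites. It satisfies $\gamma_n=\tau_{1,1}$. Let $\pi_c$ be the probability that
its random walk, started at $(1,1)$, first meets the boundary at $(c,n-c)$.
Then
\[
v^n_c-v^n_{c+1}=n\pi_c\quad(1\le c\le n-1),\qquad\sum_{a=1}^n v^n_a=0.
\]
\end{thm}

\begin{eg}\label{E:small}
Solving \eqref{eq:Q} gives $\gamma_3=\sqrt2$. The rates
$\gamma_4=1.835\ldots$ and $\gamma_5=2.259\ldots$ are the positive roots of
$x^4-4x-4$ and $x^4-8x-8$ respectively. For $n=4$ the three gaps between
consecutive speeds are in the proportion $\gamma_4:2:\gamma_4$.
\end{eg}

\subsection*{Remarks}

\paragraph{History and connections.}
The reduced words of a Coxeter group form a regular language, by a theorem of
Brink and Howlett \cite{BH}; see also \cite[Chapter 4]{BB}. Hence each
$\gamma_n$ is an algebraic integer, computable from an automaton whose size
grows rapidly with $n$. Geodesic growth rates of a large class of non-affine
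Coxeter groups are studied in \cite{KT}. We know of no earlier determination
of $\lim\gamma_n/n$.

Lam \cite{Lam15} studied the reduced word obtained by choosing each letter
uniformly among those that keep the word reduced. He proved that it has a
limiting direction, and conjectured that for $\aff_n$ the coordinates of that
direction are equally spaced. Ayyer and Linusson \cite{AL} proved the
conjecture, and the other classical types are treated in \cite{AALP}. In
\cite[Section 3.1, Remark 2]{Lam15} Lam turned to the uniform measure. He noted
that his method again yields a limiting direction, a different one, and did not
identify it. Theorem \ref{T:speeds}(i) is essentially that remark, and Theorems
\ref{T:speeds}(ii) and \ref{T:exact} supply the identification. For a
Plancherel-type measure on cores, different from both of these, see \cite{LO}.

The closest earlier work is that of Lecouvey and Tarrago \cite{LT}. They
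classified the central measures on reduced alcove paths by totally nonnegative
Toeplitz matrices, and gave a formula for the drift. Rietsch \cite{Rie} had
shown that such a matrix is determined by its corner minors. Theorem
\ref{T:exact} is in the spirit of these results: it says that plain counting
selects the matrix whose corner minors all equal $1$. The principal new results
are the asymptotics in $n$, namely Theorems \ref{T:growth} and
\ref{T:speeds}(ii) and Corollary \ref{C:cores}.

\paragraph{About the proofs.}
Following Lam, we replace reduced words by paths of labelled particles on a
cycle. The transfer matrix lies in a commutative algebra of symmetric
functions \cite{Lam06}. A formula of Berg, Bergeron, Thomas and Zabrocki
\cite{BBTZ} shows that certain rectangular Schur functions act by rotating the
cycle, so their eigenvalues are known. This gives Theorem \ref{T:exact}.

Next we construct a nilpotent tridiagonal matrix $L$. It is a Lax matrix of the
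Toda lattice, whose link with Toeplitz matrices and $k$-Schur functions goes
back to Kostant and Peterson; see \cite{LS,Rie}. The deformations used to study
it are infinitesimal Toda flows, in the form given by Moser \cite{Mos}. We
derive what we need directly. The traces of the powers of $L$, plain and
weighted by the speeds, are known exactly. A planar maximum principle shows
that the diagonal of $L$ is monotone, and this allows us to pass to the limit
in the trace identities.

\paragraph{Open questions.}
We treat type $A$ only, and we let $\ell\to\infty$ before $n\to\infty$. It is
natural to ask whether $\kappa$ and $V$ also govern the affine groups of types
$B$, $C$ and $D$. Theorem \ref{T:speeds}(ii) does not give the speed of the
single fastest particle. We expect that $nv_1^n\to\zeta_1/(2\kappa)=2.76\ldots$,
where $\zeta_1$ is the first positive zero of the Bessel function $J_0$.

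\section{Preliminaries}\label{S:prelim}

We use the standard fact \cite[Section 8.3]{BB} that a word is reduced if and
only if no two particles are exchanged more than once. For $a\not\equiv b$
modulo $n$, the integer
\[
m_{ab}(t):=\big\lfloor (X_a(t)-X_b(t))/n\big\rfloor
\]
increases by $1$ when $a$ overtakes a particle congruent to $b$. It decreases
by $1$ when such a particle overtakes $a$, and otherwise it does not change.
Hence a word is reduced if and only if every $m_{ab}$ is monotone.

An {\bf arrangement} is a bijection $\sigma:\Z/n\Z\to\{1,\dots,n\}$, and
$\sigma(i)$ is the {\bf label} at site $i$. The {\bf move} at $i$ exchanges the
labels at $i$ and $i+1$. It is {\bf allowed} if $\sigma(i)<\sigma(i+1)$. A
{\bf path} consists of an initial arrangement $\sigma$ and a word whose letters
are successively allowed moves. In a path, particle $a$ carries the label
$\sigma(a\bmod n)$. We write $Y_c$ for the displacement of the particles with
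label $c$.

\begin{lemma}[Labelling]\label{L:label}
A word is reduced if and only if it is the word of some path.
\end{lemma}

\begin{proof}
In a path a smaller label always overtakes a larger one, so each $m_{ab}$ is
monotone. Conversely, take a reduced word, and label the particles $1,\dots,n$
in decreasing order of their final locations. If $a$ receives a smaller label
than $b$, then $m_{ab}(\ell)\ge0\ge m_{ab}(0)$. Being monotone, $m_{ab}$ is
non-decreasing. Thus every move is allowed.
\end{proof}

Any arrangement can be reached from any other by allowed moves. Indeed, the
label $n$ can always move left. It can therefore be put anywhere in the cyclic
order of the other labels, and in particular moved out of the way of any
exchange among them. By induction every cyclic order can be reached. Finally,
moving the label $n$ left $n-1$ times rotates the arrangement by one site.

For $\theta\in\R^n$ define matrices $U_i$, acting on the right on the vector
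space with basis the arrangements, by
\[
\sigma U_i:=
\begin{cases}
e^{\theta_{\sigma(i)}-\theta_{\sigma(i+1)}}\,\sigma s_i
  &\text{if }\sigma(i)<\sigma(i+1),\\
0&\text{otherwise.}
\end{cases}
\]
The product of the weights along a path is $e^{\theta\cdot Y}$. The matrix
$A:=\sum_iU_i$ is nonnegative and irreducible. Its Perron root
$\gamma(\theta)$ is therefore simple and analytic in $\theta$. Let
\[
v=(v_1,\dots,v_n):=\nabla\log\gamma(0).
\]
Since $A$ depends only on differences of the $\theta_c$, we have $\sum_cv_c=0$.

\begin{lemma}[Law of large numbers]\label{L:lln}
For fixed $n$, the number $\#\Omega_{n,\ell}$ lies between two positive
multiples of $\gamma(0)^\ell$. For a uniformly chosen path of length $\ell$,
with or without a prescribed initial arrangement, $Y/\ell\to v$ in probability.
\end{lemma}

\begin{proof}
Comparison with a positive eigenvector shows that every row sum of $A^\ell$
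lies between two positive multiples of $\gamma(\theta)^\ell$. By Lemma
\ref{L:label}, each reduced word belongs to at least one and at most $n!$
paths, and no other word belongs to any. This proves the first claim. It also
follows that
$\ell^{-1}\log\E e^{\theta\cdot Y}\to\log\gamma(\theta)-\log\gamma(0)$. The
limit is differentiable at $0$, so Chernoff's bound gives the second claim.
\end{proof}

In particular $\gamma_n=\gamma(0)$.

\section{The $Q$-system}\label{S:Q}

The {\bf affine nilCoxeter algebra} has generators $u_i$, $i\in\Z/n\Z$, which
satisfy $u_i^2=0$ and the commutation and braid relations of $\aff_n$. It has a
basis $(u_w)_{w\in\aff_n}$, where $u_w$ is the product of the generators along
any reduced word for $w$. Let $\Lambda:=\R[h_1,\dots,h_{n-1}]$, where $h_j$ is
the complete symmetric function of degree $j$. For $(c,r)\in T_n$ let $S_{c,r}$
be the Schur function of the rectangle with $c$ columns and $r$ rows, so that
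$S_{c,0}=S_{0,r}=1$. By the Jacobi--Trudi formula, $S_{c,r}\in\Lambda$.

We collect the results that we import.

\begin{thm}[Lam; Lapointe and Morse; Berg, Bergeron, Thomas and Zabrocki]
\label{T:import}
There is an injective algebra homomorphism $\Phi$ from $\Lambda$ to the affine
nilCoxeter algebra with the following properties.
\begin{enumerate}
\item[(i)] $\Phi(h_1)=\sum_iu_i$.
\item[(ii)] For $(c,r)\in T_n$, the element $\Phi(S_{c,r})$ is a nonnegative
linear combination of the $u_w$.
\item[(iii)] If $c,r\ge1$ and $c+r=n$, then $\Phi(S_{c,r})=\sum_Bu_{w_B}$. Here
$B$ ranges over the $c$-element subsets of $\Z/n\Z$, and $w_B(i)$ equals $i-r$
if $i\bmod n\in B$ and $i+c$ otherwise.
\end{enumerate}
\end{thm}

The homomorphism and (i) are from \cite{Lam06}. For (ii), these rectangles have
all hooks shorter than $n$, so their Schur functions are $k$-Schur functions
with $k=n-1$ \cite{LM}, and the images of $k$-Schur functions are nonnegative
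\cite{Lam08}. Part (iii) is the main theorem of \cite{BBTZ}, in the form of
Section 2.4 there.

We also need two elementary facts about \eqref{eq:Q}.

\begin{lemma}[Maximum principle]\label{L:max}
Let $\tau,\tau'$ be positive functions on a finite subset of $\Z^2$, and put
$\phi:=\log(\tau'/\tau)$. Then each connected component of $\{\phi>0\}$ or of
$\{\phi<0\}$ contains a site at which \eqref{eq:Q} is undefined or fails for
one of $\tau,\tau'$.
\end{lemma}

\begin{proof}
At a site where both satisfy \eqref{eq:Q}, we have
\begin{equation}\label{eq:ratio}
e^{2\phi(c,r)}=\alpha_{c,r}\,e^{\phi(c-1,r)+\phi(c+1,r)}
+(1-\alpha_{c,r})\,e^{\phi(c,r-1)+\phi(c,r+1)}.
\end{equation}
So if no neighbour has a larger value of $\phi$, then all four have the same
value. Suppose that \eqref{eq:ratio} held throughout a component of
$\{\phi>0\}$. The set on which $\phi$ attains its maximum over that component
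would then contain all its own neighbours, which is impossible for a finite
set. The same argument applies to $\{\phi<0\}$.
\end{proof}

\begin{lemma}[Variation]\label{L:var}
Let $\tau(s)$ be a differentiable family of positive solutions, equal to $1$ on
the sides $c=0$ and $r=0$. Let $\pi_c$ be the exit probabilities of the walk
defined by $\tau(0)$, as in Theorem \ref{T:exact}. Then, at $s=0$,
\[
\frac d{ds}\log\tau_{1,1}=\sum_{c=1}^{n-1}\pi_c\,\frac d{ds}\log\tau_{c,n-c}.
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:ratio} shows that $\frac d{ds}\log\tau$ is harmonic
for the walk. The walk reaches the boundary almost surely, so optional stopping
applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:exact} and \ref{T:speeds}(i)]
Take $\theta$ with $\sum_c\theta_c=0$, and put
$\Theta_c:=\theta_1+\dots+\theta_c$. The matrices $U_i$ satisfy the nilCoxeter
relations. For example, both sides of a braid relation vanish unless the three
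labels involved are increasing, and then both reverse them with the same
weight. Thus $\Lambda$ acts, through $\Phi$, by matrices that commute with $A$.

Let $\xi$ be the positive row vector with $\xi A=\gamma(\theta)\xi$. It spans
its eigenspace, so it is an eigenvector for all of $\Lambda$. Let
$\tau_{c,r}(\theta)$ be the eigenvalue of $S_{c,r}$; this is analytic in
$\theta$. The Desnanot--Jacobi identity, applied to the Jacobi--Trudi
determinants, shows that the $S_{c,r}$ satisfy \eqref{eq:Q}. Hence so do the
$\tau_{c,r}(\theta)$. Also $\tau_{1,1}(\theta)=\gamma(\theta)$.

By Lemma \ref{L:label}, each $u_w$ acts by a nonzero nonnegative matrix. By
Theorem \ref{T:import}(ii) and the injectivity of $\Phi$, so does each
$S_{c,r}$. As $\xi$ is positive, $\tau_{c,r}(\theta)>0$.

Now let $c+r=n$ with $c,r\ge1$. Along a reduced word for $w_B$, the particles
from $c$ residue classes move $r$ sites to the right, and the others move $c$
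sites to the left. By monotonicity of the $m_{ab}$, each right-moving class
overtakes each left-moving class once, and there are no other exchanges. All
the moves are therefore allowed if and only if the right-moving classes have
labels $1,\dots,c$. Given the arrangement, this holds for exactly one $B$. The
arrangement is then rotated by $r$ sites, with weight
$e^{r\Theta_c+c\Theta_c}$. Rotation is a permutation matrix commuting with $A$,
so it fixes $\xi$. We conclude that
\begin{equation}\label{eq:boundary}
\tau_{c,n-c}(\theta)=e^{n\Theta_c}.
\end{equation}

At $\theta=0$ we obtain a positive solution with boundary values $1$, and
$\tau_{1,1}=\gamma_n$. It is unique by Lemma \ref{L:max}. Next take
$\theta_c=s$ and $\theta_{c+1}=-s$, with the other coordinates $0$. Then
$\Theta_k=s\ind_{k=c}$, so Lemma \ref{L:var} and \eqref{eq:boundary} give
$v_c-v_{c+1}=n\pi_c$. This is positive, because $(c,n-c)$ has an interior
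neighbour.

Since $v$ is decreasing, we have
$\max_a|D_a/\ell-v_a|\le\max_c|Y_c/\ell-v_c|$ for every path. By Lemma
\ref{L:label}, the probability of any set of reduced words is at most $n!$
times the probability that the word of a uniform path lies in that set. Lemma
\ref{L:lln} now gives Theorem \ref{T:speeds}(i), with $v^n_a=v_a$.
\end{proof}

From now on $\tau$ denotes the solution of Theorem \ref{T:exact}. By uniqueness
$\tau_{c,r}=\tau_{r,c}$. Hence $\pi_c=\pi_{n-c}$ and $v_{n+1-a}=-v_a$. The
function $(c,r)\mapsto cr$ is harmonic for the walk, so
$\sum_cc(n-c)\pi_c=1$. Therefore
\begin{equation}\label{eq:total}
\sum_{a<b}(v_a-v_b)=\sum_cc(n-c)(v_c-v_{c+1})=n.
\end{equation}

\section{A nilpotent matrix}\label{S:lax}

Put $b_k:=\tau_{k,n-1-k}$ for $0\le k\le n-1$, and $b_{-1}=b_n:=0$. Define
\begin{equation}\label{eq:pg}
p_a:=\frac{b_a-b_{a-2}}{b_{a-1}},\qquad g_a:=\gamma_nv_a
\qquad(1\le a\le n).
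\end{equation}
Let $L$ be the $n\times n$ tridiagonal matrix with $L_{aa}=p_a$,
$L_{a,a+1}=1$ and $L_{a+1,a}=-1$.

\begin{prop}[Trace identities]\label{P:trace}
For every integer $j\ge0$,
\begin{equation}\label{eq:traces}
\frac1n\sum_{a=1}^n(L^j)_{aa}=\ind_{j=0}
\qquad\text{and}\qquad
\frac1n\sum_{a=1}^ng_a\,(L^j)_{aa}=\ind_{j=1}.
\end{equation}
\end{prop}

\begin{proof}
Let $e_m:=\tau_{1,m}$ for $0\le m\le n-1$, and $e_m:=0$ for $m<0$. These are
the eigenvalues of the elementary symmetric functions. The dual Jacobi--Trudi
formula gives
\begin{equation}\label{eq:JT}
\tau_{c,r}=\det(e_{r-i+i'})_{0\le i,i'<c}.
\end{equation}
Define a linear functional on $\R[z]$ by $\LL(z^m):=e_{n-1-m}$. It vanishes on
multiples of $z^n$. Reversing the order of the columns in \eqref{eq:JT}, we get
\begin{align*}
\Delta_k:=\det\big(\LL(z^{i+i'})\big)_{0\le i,i'<k}
 &=(-1)^{k(k-1)/2}\,\tau_{k,n-k} &&(0\le k\le n),\\
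\Delta_k':=\det\big(\LL(z^{i+i'+1})\big)_{0\le i,i'<k}
 &=(-1)^{k(k-1)/2}\,b_k &&(0\le k\le n-1).
\end{align*}
Each $\Delta_k$ is $\pm1$. So there are monic polynomials $P_0,\dots,P_{n-1}$
of degrees $0,\dots,n-1$ that are orthogonal for $\LL$. The usual determinant
formulas \cite[Chapter I]{Chi} give
\[
\LL(P_k^2)=\frac{\Delta_{k+1}}{\Delta_k}=(-1)^k,\qquad
P_k(0)=(-1)^k\frac{\Delta_k'}{\Delta_k}=(-1)^kb_k.
\]
Set $P_{-1}:=0$ and $P_n:=z^n$. The latter is orthogonal to every polynomial,
and the formula for $P_k(0)$ holds for these two as well. Expanding
$zP_{a-1}-P_a$ in the orthogonal basis, we find
\[
zP_{a-1}=P_a+\widetilde p_aP_{a-1}-P_{a-2}\qquad(1\le a\le n)
\]
for some constants $\widetilde p_a$. Evaluation at $z=0$ shows that
$\widetilde p_a=p_a$. Thus $L$ is the matrix of multiplication by $z$ on
$\R[z]/(z^n)$, in the basis $P_0,\dots,P_{n-1}$. In particular $L$ is
nilpotent, which proves the first identity. Moreover
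\[
(L^j)_{aa}=\LL(z^jP_{a-1}^2)/\LL(P_{a-1}^2).
\]

The second identity for $j=0$ says that $\sum_av_a=0$. For $j\ge1$, replace
each $e_m$ by $e_m+se_{m-j}$. This leaves $e_0=1$ unchanged, and replaces
$\LL(\,\cdot\,)$ by $\LL((1+sz^j)\,\cdot\,)$. For small $s$, formula
\eqref{eq:JT} still defines a positive solution $\tau(s)$, by the
Desnanot--Jacobi identity, and it equals $1$ when $c=0$ or $r=0$. Computing the
Gram determinant $\Delta_c$ in the basis $P_0,\dots,P_{c-1}$ gives, at $s=0$,
\[
\frac d{ds}\log\tau_{c,n-c}=\sum_{a\le c}(L^j)_{aa},
\qquad\text{while}\qquad
\frac d{ds}\log\tau_{1,1}=\frac{\ind_{j=1}}{\gamma_n}.
\]
By Lemma \ref{L:var} and Theorem \ref{T:exact},
\[
\frac{\ind_{j=1}}{\gamma_n}
=\sum_{a=1}^n(L^j)_{aa}\sum_{c=a}^{n-1}\pi_c
=\frac1n\sum_{a=1}^n(v_a-v_n)(L^j)_{aa}.
\]
The term containing $v_n$ vanishes by the first identity.
\end{proof}

\section{Monotonicity}\label{S:mono}

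To use \eqref{eq:traces} we must know that nearby diagonal entries of $L$ are
usually close to each other. This will follow from the next result. Its proof
is a discrete form of the classical nodal line argument for planar elliptic
equations.

\begin{prop}[Monotone diagonal]\label{P:mono}
We have $p_1\ge p_2\ge\dots\ge p_n$ and $p_{n+1-a}=-p_a$.
\end{prop}

\begin{proof}
The second claim follows from $b_k=b_{n-1-k}$. For the first, put
$\rho_k:=b_k/b_{k-1}$. Then $p_k=\rho_k-1/\rho_{k-1}$, with the conventions
$1/\rho_0=0$ and $\rho_n=0$. So it is enough to prove that
$\rho_1\ge\dots\ge\rho_{n-1}$.

Suppose that $\rho_k<\rho_{k+1}$ for some $1\le k\le n-2$. We may assume that
$\rho_{k+1}>1$. If not, the symmetry $\rho_{n-k}=1/\rho_k$ shows that $n-k-1$
has both properties. Choose $\mu>0$ with $\log\rho_k<\mu<\log\rho_{k+1}$, and
define
\[
\phi(c,r):=\log\tau_{c+1,r-1}-\log\tau_{c,r}-\mu(n-c-r)
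\]
for $c\ge0$, $r\ge1$, $c+r\le n$. Both $\tau_{c+1,r-1}$ and
$\tau_{c,r}e^{\mu(n-c-r)}$ satisfy \eqref{eq:Q} when $c\ge1$, $r\ge2$ and
$c+r\le n-1$. We may therefore apply Lemma \ref{L:max} to $\phi$. The sites
\[
x:=(k-1,n-k),\qquad y:=(k,n-k-1)
\]
satisfy $\phi(x)<0<\phi(y)$.

By \eqref{eq:Q}, the function $\log\tau$ is concave along each row and each
column. In particular $\tau\ge1$. The values of $\phi$ on the three sides of
its domain are as follows.
\begin{itemize}
\item If $c+r=n$, then $\phi=0$.
\item If $r=1$ and $c\le n-2$, then $\phi=-\log\tau_{c,1}-\mu(n-c-1)<0$.
\item The function $r\mapsto\phi(0,r)=\log\tau_{1,r-1}-\mu(n-r)$ is concave,
and vanishes at $r=n$.
\end{itemize}

By Lemma \ref{L:max}, some lattice path in $\{\phi>0\}$ joins $y$ to one of
these sides. It must end at a site $(0,r_0)$. By concavity, $\phi(0,r)>0$
whenever $r_0\le r\le n-1$; in particular $k\ge2$. Similarly, some lattice path
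in $\{\phi<0\}$ joins $x$ to a site $x'$, which lies either on the side $r=1$
or on the side $c=0$ below $(0,r_0)$.

Both paths stay in the triangle $\{c\ge0,\ r\ge1,\ c+r\le n-1\}$. The four
distinct points $(0,r_0)$, $x$, $y$, $x'$ occur in this cyclic order on its
boundary. The two paths must therefore meet, and two lattice paths that meet
share a site. This is a contradiction.
\end{proof}

\section{The limit}\label{S:limit}

Let $0<\zeta_1<\zeta_2<\cdots$ be the positive zeros of $J_0(s)=I_0(is)$. The
product formula
\[
\frac1{I_0(2t)}=\prod_{k\ge1}\frac1{1+4t^2/\zeta_k^2}
\]
shows that $1/I_0(2t)$ is the characteristic function of a sum of independent
two-sided exponential variables, with rates $\zeta_k/2$. It decays
exponentially, so the sum has a smooth density, namely $f$. Since $f$ is the
convolution of the first of these exponential densities with a probability
measure, we have $f>0$ and $|f'|\le(\zeta_1/2)f$.

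For a fixed $j$, write $M_a:=1+\max\{|p_b|:|b-a|\le j\}$. The entry
$(L^j)_{aa}$ is a sum over at most $3^j$ closed walks of length $j$. One of
them contributes $p_a^j$, and each of the others has at least two off-diagonal
steps. Hence
\begin{equation}\label{eq:walks}
\big|(L^j)_{aa}\big|\le3^jM_a^j,\qquad
\big|(L^j)_{aa}-p_a^j\big|\le3^jM_a^{j-2}\quad(j\ge2).
\end{equation}

\begin{lemma}[Moment bounds]\label{L:moments}
For all fixed $j$ and $m$, the averages $\frac1n\sum_aM_a^m$ and
$\frac1n\sum_a|g_a|M_a^m$ are bounded uniformly in $n$.
\end{lemma}

\begin{proof}
The sequences $(p_a)$ and $(g_a)$ are non-increasing and antisymmetric. So
$g_ap_a\ge0$, and both $|p_a|$ and $|g_a|$ are non-decreasing functions of the
distance from $a$ to $(n+1)/2$. Let $\nu_a$ denote either $1$ or $|g_a|$
throughout. For all $a,b$ we then have
\[
\nu_a|p_b|^m\le\nu_a|p_a|^m+\nu_b|p_b|^m.
\]
Writing $K_m:=\frac1n\sum_a\nu_a|p_a|^m$, we deduce
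\begin{equation}\label{eq:MK}
\frac1n\sum_a\nu_aM_a^m\le C_{j,m}(K_0+K_m).
\end{equation}
It remains to bound the $K_m$. As $K_m\le K_0+K_{m+1}$, it suffices to bound
$K_0$ and the $K_m$ with $m$ of one parity.

Suppose that $\nu_a=1$. Then $K_0=1$. For even $j\ge2$, the first identity in
\eqref{eq:traces}, together with \eqref{eq:walks} and \eqref{eq:MK}, gives
$K_j\le C_j(K_0+K_{j-2})$. Induction finishes this case.

Suppose that $\nu_a=|g_a|$. Since $\sum_ag_a=0$, equation \eqref{eq:total}
gives
\[
K_0\le\frac1{n^2}\sum_{a,b}|g_a-g_b|=\frac{2\gamma_n}n\le2.
\]
For odd $j$ we have $K_j=\frac1n\sum_ag_ap_a^j$. The second identity in
\eqref{eq:traces} now gives $K_1=1$, and $K_j\le C_j(K_0+K_{j-2})$ for odd
$j\ge3$.
\end{proof}

\begin{prop}[Limit profiles]\label{P:limit}
For $x\in(0,1)$ let $p(x):=F^{-1}(1-x)$ and $g(x):=-f'(p(x))/f(p(x))$. As
$n\to\infty$,
\[
p_{\lceil xn\rceil}\to p(x)\qquad\text{and}\qquad
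g_{\lceil xn\rceil}\to g(x),
\]
both for each $x$ and in $L^1(0,1)$.
\end{prop}

\begin{proof}
The functions $x\mapsto p_{\lceil xn\rceil}$ and $x\mapsto g_{\lceil xn\rceil}$
are non-increasing and bounded in $L^1$. They are thus uniformly bounded on
compact subsets of $(0,1)$. By Helly's theorem, every subsequence has a further
subsequence along which they converge pointwise, to non-increasing functions
$\bar p$ and $\bar g$. We work along such a subsequence and identify the
limits.

Let $Q_j(p)$ be the constant term of the Laurent polynomial $(p+y-y^{-1})^j$ in
$y$. The constant term of $e^{t(y-1/y)}$ is $J_0(2t)$, so
\begin{equation}\label{eq:gen}
\sum_{j\ge0}Q_j(p)\frac{t^j}{j!}=e^{tp}J_0(2t).
\end{equation}
Let $x$ be a continuity point of $\bar p$. Monotonicity gives
$p_{\lceil xn\rceil+b}\to\bar p(x)$ for each fixed $b$. Summing over closed
walks, we get
\[
(L^j)_{\lceil xn\rceil,\lceil xn\rceil}\to Q_j(\bar p(x)).
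\]

{\em The diagonal.} By \eqref{eq:walks} and Lemma \ref{L:moments}, the left
side is bounded in $L^2(0,1)$, so the convergence also holds in $L^1$. Let $Z$
be the value of $\bar p$ at a uniform point of $(0,1)$. The first identity in
\eqref{eq:traces} gives $\E Q_j(Z)=\ind_{j=0}$. By \eqref{eq:gen}, this is the
identity of formal power series
\[
\sum_{j\ge0}\E Z^j\,\frac{t^j}{j!}=\frac1{J_0(2t)}.
\]
The right side is analytic near $0$. Hence $Z$ has exponential moments, and its
characteristic function is $1/J_0(2it)=1/I_0(2t)$. So $Z$ has density $f$.
Since $\bar p$ is non-increasing and $p$ is continuous, $\bar p=p$.

{\em The speeds.} Fix $\eps\in(0,1/4)$. For large $n$, every
$a=\lceil xn\rceil$ with $x\notin[\eps,1-\eps]$ satisfies $M_a\ge p(2\eps)$. By
Lemma \ref{L:moments}, the integral of $|g_a|M_a^j$ over such $x$ is at most
$C_j/p(2\eps)$. This tends to $0$ with $\eps$, because $f>0$ everywhere. On
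$[\eps,1-\eps]$ we have bounded convergence. It follows that
\[
g_{\lceil xn\rceil}\,(L^j)_{\lceil xn\rceil,\lceil xn\rceil}
\to\bar g(x)\,Q_j(p(x))\qquad\text{in }L^1(0,1),
\]
for every $j\ge0$. Define $G$ by $\bar g(x)=G(p(x))$. The second identity in
\eqref{eq:traces} becomes $\E[G(Z)Q_j(Z)]=\ind_{j=1}$, or
\begin{equation}\label{eq:Gmom}
\sum_{j\ge0}\E\big[G(Z)Z^j\big]\frac{t^j}{j!}=\frac t{J_0(2t)}.
\end{equation}
We have $G(Z)Z\ge0$, so the odd terms of this series are absolute moments.
Thus $\E[|G(Z)|\sinh(\delta|Z|)]<\infty$ for small $\delta>0$, and also
$\E|G(Z)|<\infty$. The function $t\mapsto\E[G(Z)e^{tZ}]$ is therefore analytic
in a strip about the imaginary axis. By \eqref{eq:Gmom} it equals $t/J_0(2t)$
there. Consequently
\[
\int e^{itp}G(p)f(p)\,dp=\frac{it}{I_0(2t)}=-\int e^{itp}f'(p)\,dp
\qquad(t\in\R).
\]
So $G=-f'/f$ almost everywhere. As $\bar g$ is monotone and $g$ is continuous,
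$\bar g=g$. The limits do not depend on the subsequence, which completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:growth}]
By \eqref{eq:total} and Proposition \ref{P:limit},
\[
\frac{\gamma_n}n=\frac1{n^2}\sum_{a<b}(g_a-g_b)
=\frac1n\sum_{a=1}^ng_a\,\frac{n+1-2a}n
\to\int_0^1g(x)(1-2x)\,dx.
\]
Substitute $x=1-F(p)$, integrate by parts, and apply Plancherel's identity. The
last integral becomes
\[
-\int f'(2F-1)=2\int f^2
=\frac1\pi\int_{-\infty}^\infty\frac{dt}{I_0(2t)^2}=\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:speeds}(ii)]
We have $nv_a=(n/\gamma_n)\,g_a$ and $V=g/\kappa$. Apply Theorem \ref{T:growth}
and Proposition \ref{P:limit}.
\end{proof}

\section{Cores}\label{S:cores}

Call $j\in\Z$ {\bf occupied} for a Young diagram if its boundary $\omega$ has
slope $-1$ on $[j-1,j]$. For the empty diagram the occupied sites are the
integers $j\le0$. Adding a cell of content $j$ moves the occupant of site $j$
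to the empty site $j+1$.

\begin{proof}[Proof of Corollary \ref{C:cores}]
Consider paths from the arrangement $\sigma(a)=n+1-a$, $1\le a\le n$. Let $Z_c$
be the current location of the particle with label $c$ that started in
$\{1,\dots,n\}$. Initially $Z_1>\dots>Z_n$, and allowed moves preserve these
inequalities. Regard the particles $a\le0$ as the occupants. The occupied sites
are then $Z_c-n,Z_c-2n,\dots$ for $1\le c\le n$.

Let $c$ and $d$ be the labels at sites $i$ and $i+1$. Some occupied site
$j\equiv i$ is followed by an empty one if and only if $Z_c>Z_d$, that is, if
and only if $c<d$. In that case no empty site $j\equiv i$ is followed by an
occupied one, so the move at $i$ adds exactly the addable cells of residue $i$.
Growth sequences are therefore the same as paths from $\sigma$. By Lemma
\ref{L:lln}, $Z_c/\ell\to v_c$ in probability.

For an integer $y$, the value $\omega_\ell(y)$ equals $y$ plus twice the number
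of occupied sites greater than $y$. Since $\sum_cZ_c=n(n+1)/2$, we obtain
\[
\omega_\ell(y)=y+\frac2n\sum_c(Z_c-y)_++O(n)=\frac1n\sum_c|y-Z_c|+O(n),
\]
uniformly in $y\in\R$ and $\ell$. This proves the first limit. The second
follows from the $L^1$ convergence in Theorem \ref{T:speeds}(ii).

Finally, $-f'/f$ is non-decreasing, because $g$ is non-increasing. So for
$y=-f'(p)/(\kappa f(p))$ we have
\[
\int_0^1|y-V(x)|\,dx
=\int_{-\infty}^p\Big(yf+\frac{f'}\kappa\Big)
-\int_p^\infty\Big(yf+\frac{f'}\kappa\Big)
=\big(2F(p)-1\big)y+\frac{2f(p)}\kappa,
\]
which is the stated parametrization.
\end{proof}

\end{document}
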